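\documentclass{article}

\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{property}{Property}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Bar 1-Visibility Graphs Have Thickness at Most Three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a bar 1-visibility graph the vertices are disjoint horizontal segments, called bars, and every edge is a vertical line of sight that passes through at most one other bar. Dean \emph{et al.} proved that these graphs have thickness at most four, and Felsner and Massow found one of thickness three. We close this gap: every bar 1-visibility graph is the union of three planar graphs, so the maximum thickness of the class is exactly three. The proof rests on a coloring theorem. In any set of bars, each bar can be cut into at most two pieces, and the pieces can be 3-colored, so that pieces that are consecutive along a vertical line get different colors. The argument is elementary and does not use the Four Color Theorem. Given the $n$ bars, it produces the three planar graphs in $O(n^2)$ time.
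\end{abstract}

\section{Introduction}

A \emph{bar visibility representation} maps the vertices of a graph to disjoint horizontal segments, called \emph{bars}, and the edges to unobstructed vertical lines of sight. The model has been studied since the 1980s, and the graphs that it can represent are exactly the planar graphs~\cite{TT86,W85}. To reach non-planar graphs, Dean \emph{et al.}~\cite{DEG07} allowed a line of sight to pass through up to $k$ bars, which defines the \emph{bar $k$-visibility graphs}. The class is already rich for $k=1$. It contains $K_8$, it contains $n$-vertex graphs with $6n-20$ edges~\cite{DEG07}, and it contains all 1-planar graphs~\cite{B14,EKL14}.

A main question about these graphs, ever since their introduction in 2005, is how large their \emph{thickness} can be, that is, how many planar graphs are needed to cover their edges (see~\cite{BGK15,DEG07,FM08,SW16}). Dean \emph{et al.}~\cite{DEG07} used the Four Color Theorem to prove that bar 1-visibility graphs have thickness at most four, and they conjectured that two planar graphs always suffice. Felsner and Massow~\cite{FM08} disproved the conjecture by constructing a bar 1-visibility graph of thickness three. To the best of our knowledge, it has remained open whether the maximum is three or four.

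In this paper we show that the maximum is three. Our results are the following.

\begin{itemize}
\item In Section~\ref{se:coloring} we prove that the bars of any representation can be colored with three colors so that bars that are consecutive along a vertical line have different colors on that line, provided that each bar may change color once along its length. The change cannot be dispensed with, since four bars can see one another directly.

\item In Section~\ref{se:partition} we deduce that every bar 1-visibility graph has thickness at most three, which is tight by~\cite{FM08}. Each of the three planar graphs is obtained from the given representation by shortening or deleting bars, and all three can be computed in $O(n^2)$ time. It also follows that rectangle 1-visibility graphs have thickness at most six.
\end{itemize}

The idea of coloring the bars, and of assigning each line of sight to a planar graph according to the color of the bar that it crosses, is due to Dean \emph{et al.}~\cite{DEG07}. What is new here is that this argument tolerates one change of color per bar, and that one change per bar saves the fourth color. Definitions are given in Section~\ref{se:preliminaries}, and Section~\ref{se:conclusions} lists open problems.

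We finally recall what is known about related classes. For general $k$, the tight bound of $(k+1)(3n-4k-6)$ on the number of edges~\cite{DEG07,HVW07} implies that the maximum thickness is at least $k+1$~\cite{BGK15}. The best upper bound that we know of is $3k+3$; see Sawhney and Weed~\cite{SW16}, who credit it to Chang \emph{et al.} and extend it to circular arcs. If all bars start on a common vertical line, one obtains the \emph{semi-bar $k$-visibility graphs}. Their thickness is at most two for $k=1$~\cite{FM08} and at most $2k$ for every $k\ge 1$~\cite{BGK15}.

\section{Preliminaries}\label{se:preliminaries}

The \emph{thickness} of a graph $G$ is the minimum number of planar subgraphs whose union is $G$. Let $B$ be a finite set of pairwise disjoint bars. We denote by $G_k(B)$ the graph with vertex set $B$ in which two bars are adjacent if they are joined by a vertical segment that meets at most $k$ other bars. A \emph{bar $k$-visibility graph} is a spanning subgraph of $G_k(B)$, for some $B$. This is known as the \emph{weak} model. Some authors require that every line of sight be an edge, or that lines of sight have positive width. Each of these conventions yields a spanning subgraph of $G_k(B)$, so our upper bound applies to all of them.

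It is convenient to work with a discrete description of $B$. For integers $a\le b$, we write $[a,b]$ for the set $\{a,a+1,\dots,b\}$. A \emph{layout} $L$ on $[a,b]$ is a finite totally ordered set, whose elements are again called \emph{bars}, together with a non-empty integer interval $I(v)\subseteq[a,b]$ for each bar $v$. If $u<v$, we say that $u$ is \emph{below} $v$ and that $v$ is \emph{above} $u$. The elements of $[a,b]$ are the \emph{columns} of $L$. The \emph{stack} $S_x$ of column $x$ is the set of bars $v$ with $x\in I(v)$, listed from bottom to top. Two bars are adjacent in the graph $G_k(L)$ if some stack contains both of them and has at most $k$ bars between them.

\begin{property}\label{pr:discrete}
For every set $B$ of $n$ bars there is a layout $L$ with the same bars such that $G_k(L)=G_k(B)$ for all $k$. It has fewer than $4n$ columns and can be computed in $O(n\log n)$ time.
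\end{property}
\begin{proof}
Take the vertical lines through the endpoints of the bars, and one further vertical line between every two consecutive such lines. Number these lines from left to right, and let $I(v)$ be the set of numbers of the lines that meet $v$. Order the bars by $y$-coordinate. Ties can be broken arbitrarily, because two bars at the same height meet no common vertical line. Every vertical line that meets some bar meets the same bars as one of the chosen lines, and the statement follows.
\end{proof}

The next property is well known~\cite{TT86,W85}. We include the argument for completeness.

\begin{property}\label{pr:planar}
For every layout $L$, the graph $G_0(L)$ is planar.
\end{property}
\begin{proof}
Let $h(v)$ be the rank of bar $v$ in the order of $L$. Place a point at $(x,h(v))$ for every bar $v$ and every $x\in I(v)$. Join consecutive points of the same bar by horizontal segments, and consecutive points of the same column by vertical segments. This is a planar drawing. Contracting the horizontal path of each bar and merging parallel edges gives $G_0(L)$.
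\end{proof}

\section{Two-piece Colorings}\label{se:coloring}

A \emph{two-piece coloring} of a layout $L$ assigns a color $c(v,x)\in\{1,2,3\}$ to every bar $v$ and every column $x\in I(v)$, subject to two conditions.

\begin{description}
\item[C1.] If $u$ and $v$ are consecutive in a stack $S_x$, then $c(u,x)\ne c(v,x)$.
\item[C2.] For every bar $v$, there is at most one $x$ such that $x,x+1\in I(v)$ and $c(v,x)\neq c(v,x+1)$.
\end{description}

A bar is \emph{monochromatic} if it has the same color in all of its columns. Figure~\ref{fi:k4} shows a two-piece coloring of a layout in which some bar has to change color.

\begin{figure}[tb]
\centering
\begin{tabular}{c|cccc}
bar $\backslash$ column & 1 & 2 & 3 & 4\\
\hline
$v_4$ & \textbf{2} & \textbf{2} & \textbf{2} & \textbf{2}\\
$v_3$ &            &            & \textbf{1} & \textbf{3}\\
$v_2$ &            & \textbf{3} & \textbf{3} &           \\
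$v_1$ & \textbf{1} & \textbf{1} & \textbf{1} & \textbf{1}
\end{tabular}
\caption{A two-piece coloring of a layout $L$ with $G_0(L)=K_4$. The non-empty entries of a row mark the columns of a bar and give its colors. Only $v_3$ changes color.}\label{fi:k4}
\end{figure}

\smallskip\noindent{\bf Our Approach.} We prove a stronger statement, in which the bars that meet the first column are not allowed to change color. Let $u$ be the shortest of these bars, and let $z$ and $w$ be its two neighbors in the first column. At the right end of $u$ we cut all bars that lie between $z$ and $w$. This separates two smaller layouts from the rest, one between $z$ and $u$ and one between $u$ and $w$. In each of them, the pieces created by the cut meet the \emph{last} column, so the mirror image of the statement keeps these pieces monochromatic. In the remaining layout, the other pieces can be stretched back to the first column, so they stay monochromatic as well. Hence no bar is cut twice. The three colorings can be made to agree because the layouts share only the bars $z$, $u$, and $w$.

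\smallskip
We need some more terminology. Let $L$ be a layout on $[a,b]$. A two-piece coloring of $L$ is \emph{anchored at} column $s$ if all bars of $S_s$ are monochromatic. A bar $v$ is \emph{spanning} if $I(v)=[a,b]$, and $L$ is \emph{framed} if its lowest bar and its highest bar are spanning. The left end of a bar $v$ is \emph{inner} if $\min I(v)>a$, and its right end is \emph{inner} if $\max I(v)<b$. We denote by $t(L)$ the total number of inner ends in $L$.

\begin{lemma}\label{le:anchored}
Let $L$ be a framed layout on $[a,b]$ and let $s\in\{a,b\}$. Then $L$ has a two-piece coloring that is anchored at $s$.
\end{lemma}
\begin{proof}
We use induction on $t(L)$, for both choices of $s$ at once. Reversing the order of the columns does not change $t(L)$, so we may assume that $s=a$. If $t(L)=0$, then all bars are spanning, and we color them alternately 1 and 2 from bottom to top. Suppose that $t(L)>0$. We distinguish three cases, according to how $S_a$ compares with $S_b$.

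\smallskip\noindent{\bf Case 1: $S_a\not\subseteq S_b$.} Choose $u\in S_a$ so that $r=\max I(u)$ is as small as possible. Then $r<b$, and $[a,r]\subseteq I(v)$ for every $v\in S_a$. Since $L$ is framed and $u$ is not spanning, $u$ is neither the lowest nor the highest bar of $S_a$. Let $z$ and $w$ be the bars immediately below and immediately above $u$ in $S_a$, respectively. Define
\[
D=\{v : z<v<u,\ I(v)\cap[a,r]\neq\emptyset\},\qquad
U=\{v : u<v<w,\ I(v)\cap[a,r]\neq\emptyset\}.
\]
No bar of $D\cup U$ belongs to $S_a$, because $z$, $u$, $w$ are consecutive in $S_a$. A bar $v\in D\cup U$ is \emph{cut} if $\max I(v)>r$. In this case $I(v)$ contains both $r$ and $r+1$. We construct three layouts, in which the bars are ordered as in $L$.

\begin{itemize}
\item The layout $L^-$ on $[a,r]$ consists of the bars of $\{z,u\}\cup D$, with their intervals intersected with $[a,r]$.
\item The layout $L^+$ on $[a,r]$ consists of the bars of $\{u,w\}\cup U$, with their intervals intersected with $[a,r]$.
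\item The layout $L^0$ on $[a,b]$ is obtained from $L$ as follows. Delete $u$, delete the bars of $D\cup U$ that are not cut, and replace the interval of each cut bar $v$ by $[a,\max I(v)]$.
\end{itemize}

All three layouts are framed. Indeed, $z$ and $u$ are spanning in $L^-$, the bars $u$ and $w$ are spanning in $L^+$, and $L^0$ keeps the lowest and the highest bar of $L$.

\begin{claim}\label{cl:count}
$t(L^-)+t(L^+)+t(L^0)\le t(L)-1$.
\end{claim}
\begin{proof}
Every inner end in one of the three layouts is an inner end of the same bar in $L$. We check that no end is counted twice. The bars $z$, $u$, and $w$ have no inner ends in $L^-$ or in $L^+$. The only other bars that appear in two layouts are the cut bars. A cut bar reaches the last column of $L^-$ or $L^+$, so only its left end can be inner there. It reaches the first column of $L^0$, so only its right end can be inner there. Finally, the right end of $u$ is inner in $L$ and is not counted at all.
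\end{proof}

By Claim~\ref{cl:count} and by induction, $L^0$ has a two-piece coloring $c^0$ anchored at $a$, while $L^-$ and $L^+$ have two-piece colorings $c^-$ and $c^+$ anchored at $r$.

The bars $z$ and $w$ meet column $a$ of $L^0$, so they are monochromatic in $c^0$. Let $\alpha$ be the color of $z$ and let $\beta$ be the color of $w$; these colors may be equal. Choose a color $\gamma\notin\{\alpha,\beta\}$. In $L^-$, the bars $z$ and $u$ meet column $r$, so they are monochromatic in $c^-$. They are consecutive in column $a$, so their colors differ. We can therefore permute the colors of $c^-$ so that $z$ has color $\alpha$ and $u$ has color $\gamma$. In the same way, we permute the colors of $c^+$ so that $u$ has color $\gamma$ and $w$ has color $\beta$. For every bar $v$ of $L$ and every $x\in I(v)$, we now set
\[
c(v,x)=
\begin{cases}
\gamma & \text{if $v=u$,}\\
c^-(v,x) & \text{if $v\in D$ and $x\le r$,}\\
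c^+(v,x) & \text{if $v\in U$ and $x\le r$,}\\
c^0(v,x) & \text{otherwise.}
\end{cases}
\]
The last line is well defined, because a bar of $D\cup U$ that meets a column $x>r$ is cut and hence belongs to $L^0$.

\begin{claim}\label{cl:valid}
The assignment $c$ is a two-piece coloring of $L$ anchored at $a$.
\end{claim}
\begin{proof}
We first verify {\bf C1} in a column $x$. If $x>r$, then $L$ and $L^0$ have the same stack at $x$, and $c$ agrees with $c^0$ on it. If $x\le r$, then $S_x$ contains $z$, $u$, and $w$, and these bars divide it into four parts, each including its two extreme bars. The part from $z$ to $u$ is the stack of $L^-$ at $x$, and $c$ agrees with $c^-$ on it. The part from $u$ to $w$ is the stack of $L^+$ at $x$, and $c$ agrees with $c^+$ on it. The part up to $z$ and the part from $w$ upward are the same in $L$ and in $L^0$, and $c$ agrees with $c^0$ on them. Any two consecutive bars of $S_x$ lie in a common part, so their colors differ.

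We next verify {\bf C2}. The bar $u$ is monochromatic. A bar outside $D\cup U\cup\{u\}$ takes all its colors from $c^0$, and a bar of $D\cup U$ that is not cut takes all its colors from $c^-$ or from $c^+$. Each of these bars changes color at most once. Let $v$ be a cut bar. It meets column $r$ of $L^-$ or $L^+$, so $c(v,x)$ is constant for $x\le r$. It meets column $a$ of $L^0$, so $c(v,x)$ is constant for $x>r$. Hence $v$ can change color only between columns $r$ and $r+1$.

Finally, a bar of $S_a\setminus\{u\}$ does not belong to $D\cup U$. It takes all its colors from $c^0$ and meets column $a$ of $L^0$, so it is monochromatic.
\end{proof}

\smallskip\noindent{\bf Case 2: $S_a\subsetneq S_b$.} Then $S_b\not\subseteq S_a$. The construction of Case~1 invokes the lemma only for layouts with fewer than $t(L)$ inner ends, so we may apply it to $L$ with the order of the columns reversed. This gives a two-piece coloring anchored at $b$. Since $S_a\subseteq S_b$, it is also anchored at $a$.

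\smallskip\noindent{\bf Case 3: $S_a=S_b$.} The bars of $S_a$ are exactly the spanning bars. Since $t(L)>0$, some bar is not in $S_a$. Let $a'>a$ be the first column that meets such a bar, and let $L'$ be the layout on $[a',b]$ obtained by intersecting all intervals with $[a',b]$. The layout $L'$ is framed. Also $t(L')<t(L)$, because no end becomes inner and a left end in column $a'$ ceases to be inner. By induction, $L'$ has a two-piece coloring anchored at $b$. The bars of $S_b$ are monochromatic in this coloring, and we let them keep their colors in the columns $a,\dots,a'-1$. The stack of each of these columns equals $S_b$, so {\bf C1} holds there. No change of color is added, and all bars of $S_a$ are monochromatic.
\end{proof}

The proof of Lemma~\ref{le:anchored} is constructive, and it gives the main result of this section.

\begin{theorem}\label{th:coloring}
Every layout with $n$ bars has a two-piece coloring, which can be computed in $O(n^2)$ time.
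\end{theorem}
\begin{proof}
Add one spanning bar below all bars and one above all bars, and apply Lemma~\ref{le:anchored} to the resulting framed layout $L$. Deleting the two added bars creates no new consecutive pair in any stack, so {\bf C1} and {\bf C2} continue to hold.

For the running time, keep the bars of each layout sorted from bottom to top. Store the coloring of a bar as its first color, its last color, and the position of the change, if any. Every layout in the recursion has at most $n+2$ bars. Hence a call needs $O(n)$ time to select the case, build the smaller layouts, permute the colors, and combine the colorings. A call on a layout with $t>0$ inner ends makes at most three recursive calls, and their layouts have at most $t-1$ inner ends in total. By induction, at most $t(L)\le 2n$ calls are made on layouts that have an inner end. There are thus at most $6n+1$ calls altogether.
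\end{proof}

\section{Edge Partitions of Bar 1-Visibility Graphs}\label{se:partition}

Let $c$ be a two-piece coloring of a layout $L$. For each color $i\in\{1,2,3\}$, we erase from the bars everything that has color $i$. Formally, for a bar $v$ let
\[
I_i(v)=\{x\in I(v) : c(v,x)\neq i\}.
\]
By {\bf C2}, the set $I_i(v)$ is empty, or equal to $I(v)$, or an initial or final segment of $I(v)$. In particular, erasing a color never breaks a bar into two parts. The bars with $I_i(v)\ne\emptyset$, taken with the intervals $I_i(v)$ and ordered as in $L$, therefore form a layout, which we denote by $L_i$.

\begin{lemma}\label{le:union}
The edge set of $G_1(L)$ is the union of the edge sets of $G_0(L_1)$, $G_0(L_2)$, and $G_0(L_3)$.
\end{lemma}
\begin{proof}
Let $(u,w)$ be an edge of $G_1(L)$, and let $S_x$ be a stack of $L$ that contains $u$ and $w$ with at most one bar between them. If there is no bar between them, let $i$ be a color other than $c(u,x)$ and $c(w,x)$. If there is one bar $v$ between them, let $i=c(v,x)$; by {\bf C1}, this color differs from both $c(u,x)$ and $c(w,x)$. In either case $u$ and $w$ are consecutive in the stack of $L_i$ at $x$, so $(u,w)$ is an edge of $G_0(L_i)$.

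Conversely, suppose that $u$ and $w$ are consecutive in the stack of $L_i$ at $x$. All bars between them in $S_x$ have color $i$ in column $x$. By {\bf C1} there is at most one such bar, so $(u,w)$ is an edge of $G_1(L)$.
\end{proof}

We can now prove our main theorem.

\begin{theorem}\label{th:main}
Every bar 1-visibility graph $G$ has thickness at most three, and this bound is tight. Given a representation of $G$ with $n$ bars, a partition of its edges into three planar graphs can be computed in $O(n^2)$ time.
\end{theorem}
\begin{proof}
By Property~\ref{pr:discrete}, $G$ is a spanning subgraph of $G_1(L)$ for a layout $L$ with $n$ bars and $O(n)$ columns. By Theorem~\ref{th:coloring}, $L$ has a two-piece coloring. By Lemma~\ref{le:union}, every edge of $G$ belongs to one of the graphs $G_0(L_1)$, $G_0(L_2)$, $G_0(L_3)$, and we assign it to the first one that contains it. These three graphs are planar by Property~\ref{pr:planar}.

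The coloring is computed in $O(n^2)$ time. The edges of the three graphs are then listed by scanning each of the $O(n)$ columns in $O(n)$ time. For tightness, Felsner and Massow~\cite{FM08} proved that there is a bar 1-visibility graph of thickness three.
\end{proof}

In a \emph{rectangle 1-visibility graph}, the vertices are disjoint axis-parallel rectangles, and every edge is a horizontal or vertical segment that meets at most one rectangle besides the two that it joins.

\begin{corollary}
Every rectangle 1-visibility graph has thickness at most six.
\end{corollary}
\begin{proof}
A vertical line meets the rectangles in the same order as it meets their bottom sides. Hence the vertical edges form a bar 1-visibility graph, whose bars are the bottom sides. The same holds for the horizontal edges after a rotation. Apply Theorem~\ref{th:main} to each of the two graphs.
\end{proof}

\section{Conclusions and Open Problems}\label{se:conclusions}

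We have shown that the maximum thickness of a bar 1-visibility graph is exactly three. The upper bound comes from a 3-coloring of the bars in which every bar changes color at most once. Several questions remain.

\begin{enumerate}
\item What is the maximum thickness of bar $k$-visibility graphs for $k\ge2$? It lies between $k+1$ and $3k+3$, and our argument does not narrow this range. For $k=1$, the only information that the three layouts in the proof of Lemma~\ref{le:anchored} have to share is the colors of $z$, $u$, and $w$. For larger $k$ this no longer suffices.
\item Does every bar 1-visibility graph have a straight-line drawing whose edges can be split into three crossing-free sets? For semi-bar 1-visibility graphs two sets are enough~\cite{FM08}.
\item Can a two-piece coloring be computed in linear time once the endpoints of the bars are sorted?
\end{enumerate}

\end{document}
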